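\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\g}{\widehat{\mathfrak{sl}_2}}
\newcommand{\Fc}{\mathcal F}
\DeclareMathOperator{\Chess}{Chess}
\DeclareMathOperator{\wt}{wt}
\DeclarePairedDelimiter\ket{\lvert}{\rangle}

\title{Chess tableaux, powers of two and shifted tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A chess tableau is a standard Young tableau whose odd and even entries form a chessboard pattern. Chow, Eriksson and Fan noticed that the number of pairs of chess tableaux with a common shape of size $n$ is a multiple of a large power of $2$. Labelle and Dimitrov proved this, for any two prescribed $2$-residue sequences, using vertex operators for the affine Lie algebra $\g$. In this paper, we give a short elementary proof of their theorem. We show that the number in question also counts pairs of shifted tableaux, a pair with $\ell$ rows being counted $2^{n-\ell}$ times. The theorem follows because a shifted diagram with $\ell$ rows has at least $1+2+\cdots+\ell$ cells.
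\end{abstract}

\maketitle

\section{Introduction}

Let $\lam=(\lam_1\ge\lam_2\ge\cdots)$ be a partition of $n$, written $\lam\vdash n$, and let $\ell(\lam)$ be its number of nonzero parts. Its \emph{Young diagram} is the set of cells $(r,c)$ with $1\le c\le\lam_r$, where $r$ numbers the rows downwards and $c$ numbers the columns rightwards. A partition $\mu$ is \emph{strict} if its nonzero parts are distinct. It then also has a \emph{shifted diagram}, made of the cells $(r,c)$ with $r\le c<r+\mu_r$. We say that the cell $(r,c)$ lies on \emph{diagonal} $c-r$.

Numbering the cells of a diagram $1,\ldots,n$, increasingly along rows and down columns, gives a \emph{standard Young tableau} or a \emph{standard shifted tableau}, according to the kind of diagram. A standard Young tableau is a \emph{chess tableau} if its odd entries are exactly those on even diagonals (see Figure \ref{fig:tableaux}). We write $\Chess(\lam)$ for the number of chess tableaux of shape $\lam$.

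\begin{figure}[ht!]
\centering
\ytableausetup{centertableaux, boxsize=20pt}
\begin{ytableau}
*(lightgray) 1 & 2 & *(lightgray) 3 & 6 \\
4 & *(lightgray) 5 \\
*(lightgray) 7
\end{ytableau}
\hspace{2cm}
\begin{ytableau}
*(lightgray) 1 & 2 & 4 & *(lightgray) 5 & *(lightgray) 7 \\
\none & *(lightgray) 3 & 6
\end{ytableau}
\hspace{1cm}
\begin{ytableau}
*(lightgray) 1 & 2 & 4 & *(lightgray) 5 \\
\none & *(lightgray) 3 & 6 \\
\none & \none & *(lightgray) 7
\end{ytableau}
\caption{A chess tableau, and the two standard shifted tableaux with residue sequence $(0,1,0,1,0,1,0)$. Cells of residue $0$ are shaded.}
\label{fig:tableaux}
\end{figure}

Chow, Eriksson and Fan \cite{CEF} computed the sums $\sum_{\lam\vdash n}\Chess(\lam)^2$, which begin
\[1,\ 2,\ 2,\ 4,\ 8,\ 16,\ 48,\ 160,\ 448,\ 2048,\ \ldots,\]
and pointed out how many factors of $2$ they contain. Labelle and Dimitrov \cite{LD} accounted for this with a theorem about arbitrary residue sequences. We define these for both kinds of tableaux.

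\begin{definition}\label{def:residue}
A cell on diagonal $k$ has \emph{residue} $k \bmod 2$ in a Young diagram, and $\lceil k/2\rceil \bmod 2$ in a shifted diagram. Thus every row of a shifted diagram has residues $0,1,1,0,0,1,1,0,\ldots$. The \emph{residue sequence} of a tableau lists the residues of the cells containing $1,\ldots,n$, in this order.

For $v\in\{0,1\}^n$, let $C_2(v,\lam)$ count the standard Young tableaux of shape $\lam$ with residue sequence $v$, and let $S(v,\mu)$ count the standard shifted tableaux of shape $\mu$ with residue sequence $v$.
\end{definition}

The alternating sequence $v=(0,1,0,1,\ldots)$ gives $C_2(v,\lam)=\Chess(\lam)$. Here is the theorem that we reprove.

\begin{theorem}[Labelle and Dimitrov \cite{LD}]\label{thm:main}
Let $n\ge1$, and put $a(n)=\max\{m : m(m+1)/2\le n\}$. Then, for all $v,w\in\{0,1\}^n$,
\[\sum_{\lam\vdash n}C_2(v,\lam)\,C_2(w,\lam)\equiv 0 \pmod{2^{n-a(n)}}.\]
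\end{theorem}

We deduce it from an exact formula, in which every term on the right is a multiple of $2^{n-a(n)}$.

\begin{theorem}\label{thm:identity}
For all $v,w\in\{0,1\}^n$,
\[\sum_{\lam\vdash n}C_2(v,\lam)\,C_2(w,\lam)=\sum_{\substack{\mu\vdash n\\ \mu\text{ strict}}}2^{n-\ell(\mu)}\,S(v,\mu)\,S(w,\mu).\]
\end{theorem}

For example, the two shifted tableaux of Figure \ref{fig:tableaux} give $\sum_{\lam\vdash7}\Chess(\lam)^2=2^{7-2}+2^{7-3}=48$.

The proof in \cite{LD} writes the sum as an inner product in the basic representation of $\g$. It then passes to the vertex operator realization, shows by $2$-adic estimates that a certain lattice is stable, and bounds the invariant form on that lattice with Legendre's formula and a bijection between odd and distinct parts. We keep the idea of using an inner product, as well as the final bound on the length of a strict partition. The steps in between are replaced by checking that the two sides of Theorem \ref{thm:identity} obey the same recurrence. This takes two short lemmas about adding and removing a cell, and relies on no outside result.

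The ingredients of the argument have a long history. The method of up and down operators is due to Stanley \cite{Sta} and Fomin \cite{Fom}, and Fomin's theory includes shifted diagrams with the weights $1$ and $2$ used below. Our operators are those of the classical Fock representations of affine Lie algebras \cite{JM}. In particular, the action of $\g$ on strict partitions is the realization of type $D_2^{(2)}$ studied by Ikeda, Mizukawa, Nakajima and Yamada \cite{IMNY}. The pattern $0,1,1,0,\ldots$ is also known as the spin residue in characteristic $2$ \cite{BO,FM}.

The closest earlier results are dimension formulas for cyclotomic quiver Hecke algebras. Brundan and Kleshchev \cite[Theorem 4.20]{BK} give one in affine type $A$ in terms of Young tableaux. Ariki and Park \cite{AP} give one in type $D^{(2)}_{l+1}$ in terms of shifted tableaux, which Oh and Park \cite{OP} refine to a graded formula for $l\ge2$. Theorem \ref{thm:identity} can be viewed as a comparison of the two kinds of formula in the boundary case $l=1$, where the two types coincide. The recurrence we use appears, for arbitrary symmetrizable Cartan matrices, in the proof of \cite[Theorem 1.1]{HS} by Hu and Shi. The contribution of this paper is the observation that this comparison yields Theorem \ref{thm:main}, together with a direct proof of it.

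In Section \ref{sec:defns}, we set up a common notation for the two kinds of diagrams and define the operators. In Section \ref{sec:study}, we compute their commutators, derive the recurrence and prove both theorems.

\section{Definitions of the diagrams and operators}\label{sec:defns}

Everything in this section is defined twice, once in the \emph{ordinary case} of Young diagrams and once in the \emph{shifted case}. The word ``diagram'' refers to the case at hand, and residues are those of Definition \ref{def:residue}.

\subsection{Diagrams and their weights}

Let the \emph{board} be $\{(r,c): r,c\ge1\}$ in the ordinary case and $\{(r,c): c\ge r\ge1\}$ in the shifted case. The diagrams are the finite subsets of the board that are closed under moving up or left within the board. Hence unions and intersections of diagrams are diagrams. Also, a standard tableau amounts to a way of growing its diagram from $\emptyset$, one cell at a time, through diagrams.

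A cell $x\notin D$ is \emph{addable} for the diagram $D$ if $D\cup\{x\}$ is a diagram. A cell $x\in D$ is \emph{removable} if $D\setminus\{x\}$ is a diagram.

\begin{definition}
In the ordinary case, every cell $x$ has \emph{weight} $\wt(x)=1$. In the shifted case, $\wt(x)=1$ on diagonal $0$ and $\wt(x)=2$ elsewhere. For a diagram $D$, we set $\wt(D)=\prod_{x\in D}\wt(x)$.
\end{definition}

A Young diagram therefore has weight $1$. The shifted diagram of a strict partition $\mu\vdash n$ has $\ell(\mu)$ cells on diagonal $0$, so it has weight $2^{n-\ell(\mu)}$.

\subsection{Adding and removing cells}

Let $\Fc$ be the free abelian group with one basis element $\ket{D}$ for each diagram $D$. We give it the symmetric bilinear form $(\cdot,\cdot)$ for which this basis is orthogonal and $(\ket{D},\ket{D})=\wt(D)$.

\begin{definition}
For $i\in\{0,1\}$, let $A_i(D)$ and $R_i(D)$ be the sets of addable and removable cells of residue $i$. Define linear operators $f_i,e_i$ on $\Fc$ and integers $h_i(D)$ by
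\[f_i\ket{D}=\sum_{x\in A_i(D)}\ket{D\cup\{x\}},\qquad
e_i\ket{D}=\sum_{x\in R_i(D)}\wt(x)\,\ket{D\setminus\{x\}},\]
\[h_i(D)=\sum_{x\in A_i(D)}\wt(x)-\sum_{x\in R_i(D)}\wt(x).\]
\end{definition}

The operators $e_i$ and $f_i$ are adjoint, because $\wt(D\cup\{x\})=\wt(x)\wt(D)$ for $x\notin D$.

For $v=(i_1,\ldots,i_n)\in\{0,1\}^n$, put
\[u_v=f_{i_n}\cdots f_{i_1}\ket{\emptyset},\qquad G(v,w)=(u_v,u_w).\]
The coefficient of $\ket{D}$ in $u_v$ is the number of standard tableaux on $D$ with residue sequence $v$. Consequently, \emph{$G(v,w)$ is the left side of Theorem \ref{thm:identity} in the ordinary case, and the right side in the shifted case.}

\section{Study of the operators}\label{sec:study}

\subsection{The commutation relations}

The following two lemmas hold in both cases, with identical statements.

\begin{lemma}\label{lem:commutator}
For every diagram $D$ and all $i,j\in\{0,1\}$, we have $(e_jf_i-f_ie_j)\ket{D}=\delta_{ij}\,h_j(D)\ket{D}$.
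\end{lemma}

\begin{proof}
A term of $e_jf_i\ket{D}$ comes from adding a cell $x$ of residue $i$ and then removing a cell $y$ of residue $j$. A term of $f_ie_j\ket{D}$ comes from the same two steps in the other order. Either way, its coefficient is $\wt(y)$.

Suppose that $x\ne y$. Each order requires that $x\notin D$, that $y\in D$, and that $D'=(D\cup\{x\})\setminus\{y\}$ be a diagram. These conditions also suffice for both orders, since the intermediate sets are the diagrams $D\cup D'$ and $D\cap D'$. So the terms with $x\ne y$ cancel. Terms with $x=y$ occur only when $i=j$, and they add up to $h_j(D)\ket{D}$.
\end{proof}

\begin{lemma}\label{lem:balance}
We have $h_0(\emptyset)=1$ and $h_1(\emptyset)=0$. Adding a cell of residue $i$ to a diagram lowers $h_i$ by $2$ and raises $h_{1-i}$ by $2$.
\end{lemma}

\begin{proof}
The empty diagram has no removable cell. Its only addable cell is $(1,1)$, of residue $0$ and weight $1$. This gives the first claim.

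For the second, let $b_k$ be the total weight of the addable cells on diagonal $k$ minus that of the removable ones. Then $h_i$ is the sum of the $b_k$ over the diagonals of residue $i$.

\emph{Ordinary case.} Encode $\lam$ by the set of distinct integers $\{\lam_r-r: r\ge1\}$, where $\lam_r=0$ for $r>\ell(\lam)$. Let $t_k$ be $1$ if $k$ is in this set and $0$ otherwise. Adding a cell on diagonal $k$ replaces the element $k-1$ by $k$, and is possible exactly when $(t_{k-1},t_k)=(1,0)$. Removing one is the reverse move, possible exactly when $(t_{k-1},t_k)=(0,1)$. Hence
\[b_k=t_{k-1}-t_k.\]
Adding a cell on diagonal $k$ lowers $t_{k-1}$ by $1$ and raises $t_k$ by $1$. It therefore changes $(b_{k-1},b_k,b_{k+1})$ by $(1,-2,1)$ and fixes the other $b$'s. Diagonals $k-1$ and $k+1$ both have the residue opposite to that of diagonal $k$, so the claim follows.

\emph{Shifted case.} Encode $\mu$ by the set $\{\mu_r-1: 1\le r\le\ell(\mu)\}$, and define $t_k$ from this set as before, for $k\ge0$. On a diagonal $k\ge1$, cells are added and removed by the same two moves, but have weight $2$. On diagonal $0$, adding a cell inserts the element $0$ and is possible exactly when $t_0=0$, while removing a cell deletes it and is possible exactly when $t_0=1$. Hence
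\[b_0=1-2t_0,\qquad b_k=2(t_{k-1}-t_k)\quad\text{for }k\ge1.\]
Adding a cell on diagonal $0$ changes only $(b_0,b_1)$, by $(-2,2)$, and these two diagonals have opposite residues. Adding a cell on a diagonal $k\ge1$ changes only $(b_{k-1},b_k,b_{k+1})$, by $(2,-4,2)$. In the pattern $0,1,1,0,0,1,1,\ldots$, exactly one of the diagonals $k\pm1$ has the same residue as diagonal $k$. So the total change is $-4+2=-2$ for that residue and $2$ for the other.
\end{proof}

\subsection{The recurrence for the inner product}

We now show that the two lemmas determine $G$.

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Work in either case. Let $n\ge1$, let $v=(i_1,\ldots,i_n)$, and let $w$ consist of a sequence $w'$ followed by a last entry $j$. Write $v^{(m)}$ for $v$ with its $m$th entry deleted. Since $e_j\ket{\emptyset}=0$, moving $e_j$ to the right past one factor at a time gives
\[e_ju_v=\sum_{m=1}^n f_{i_n}\cdots f_{i_{m+1}}\,(e_jf_{i_m}-f_{i_m}e_j)\,f_{i_{m-1}}\cdots f_{i_1}\ket{\emptyset}.\]
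By Lemma \ref{lem:balance}, every diagram $D$ occurring in $f_{i_{m-1}}\cdots f_{i_1}\ket{\emptyset}$ has
\[h_j(D)=\delta_{j0}-2\sum_{s<m}(-1)^{i_s+j}.\]
By Lemma \ref{lem:commutator}, the $m$th summand is this number times $u_{v^{(m)}}$ if $i_m=j$, and is zero otherwise. Now $G(v,w)=(u_v,f_ju_{w'})=(e_ju_v,u_{w'})$, so
\[G(v,w)=\sum_{m\,:\,i_m=j}\Bigl(\delta_{j0}-2\sum_{s<m}(-1)^{i_s+j}\Bigr)\,G\bigl(v^{(m)},w'\bigr).\]
This recurrence is the same in the ordinary and shifted cases, and so is the value $G=1$ at $n=0$. By induction on $n$, the two cases give the same $G(v,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A strict partition $\mu\vdash n$ satisfies $n\ge1+2+\cdots+\ell(\mu)$, so $\ell(\mu)\le a(n)$. Thus $2^{n-a(n)}$ divides every term on the right side of Theorem \ref{thm:identity}.
\end{proof}

\begin{remark}
It is shown in \cite{LD} that the exponent $n-a(n)$ cannot be increased for all $v,w$ at once. For particular $v$ and $w$, Theorem \ref{thm:identity} says when it can: the sum is divisible by $2^{n-a(n)+1}$ if and only if $\sum S(v,\mu)S(w,\mu)$, taken over the strict $\mu\vdash n$ with exactly $a(n)$ parts, is even.
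\end{remark}

\section{Conclusion}

The exponent in Theorem \ref{thm:main} now has a concrete meaning: $n-a(n)$ is the least number of cells off diagonal $0$ in a shifted diagram of size $n$, and each such cell contributes a factor of $2$.

Summing Theorem \ref{thm:identity} over all $v$ and $w$ gives
\[\sum_{\lam\vdash n}(f^\lam)^2=\sum_{\substack{\mu\vdash n\\ \mu\text{ strict}}}2^{n-\ell(\mu)}(g^\mu)^2,\]
where $f^\lam$ and $g^\mu$ count all standard Young tableaux and all standard shifted tableaux of the given shapes. Both sides are classically equal to $n!$, as shown bijectively by the Robinson--Schensted correspondence and by its shifted version, due to Sagan \cite{Sag} and Worley \cite{Wor}. Theorem \ref{thm:identity} says that the equality survives when both residue sequences are fixed. Our proof is by induction, and it would be interesting to have an explicit bijection that preserves these sequences. Such a bijection would provide the combinatorial explanation asked for in \cite{CEF,LD}.

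\end{document}
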